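\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}

\title{Worst-case buckling load of imperfect cylindrical shells under axial compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
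We study the first loss of stability of an axially compressed cylindrical shell of thickness $h$ in the nonlinear von K\'arm\'an--Donnell model. The imperfection of shape is arbitrary, except that its amplitude is at most of order $\mu h$. For $\mu\le1$ we prove that the lowest possible critical stress lies between $h^{1+C\mu^2}$ and $h^{1+c\mu^2}$, up to constant factors. Thus imperfections that are an arbitrarily small fraction of the thickness change the scaling exponent, and no thickness-independent knockdown factor exists. For every fixed $\mu$ the critical stress is at least of order $h^{11/8}$, and the exponent $11/8$ is sharp as $\mu\to\infty$. The lower bounds follow from localized Korn-like inequalities. The upper bounds come from nested corrugations that focus the axial stress.
\end{abstract}

\section{Introduction}

The classical critical stress of an axially compressed circular cylindrical shell is proportional to its thickness-to-radius ratio $h$. Measured values are several times smaller, and they decrease faster with $h$, at a rate closer to $h^{3/2}$ \cite{call,hlp}. Since the work of Koiter \cite{koit45} the discrepancy has been attributed to imperfections, and designers multiply the classical load by an empirical knockdown factor \cite{nasa}. The question behind this practice is how much load a shell is guaranteed to carry when only the amplitude of its imperfection is known.

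The existing theory mostly treats imperfections of a prescribed form. Examples are buckling modes \cite{koit45}, periodic or random rings \cite{koit63,buhu,ambu}, and single dimples, whose effect is found numerically to saturate when the depth is comparable to the thickness \cite{yasc}. Grabovsky and Harutyunyan \cite{grha13} derived the classical load rigorously from three-dimensional elasticity. They conjectured that imperfections change the \emph{exponent} of $h$, to $5/4$ for imperfections of load and to $3/2$ for imperfections of shape. They pursued this in \cite{grha16}, where the discussion of shape remains heuristic. Harutyunyan and Rodrigues \cite{haro} proved bounds between $h^{8/5}$ and $h^{3/2}$ for cylinders whose cross-section has points of zero curvature. Such shells differ from the circular cylinder by a fixed amount.

In this paper we consider \emph{all} imperfections whose amplitude is at most a fixed multiple $\mu$ of the thickness. We work with the nonlinear von K\'arm\'an--Donnell equations and make no assumption about the prebuckling state. Theorem~\ref{th:main} shows that the worst-case exponent exceeds $1$ for every $\mu>0$. The excess is of exact order $\mu^2$ for small $\mu$. The exponent never exceeds $11/8$, and it tends to $11/8$ as $\mu\to\infty$. The imperfections giving the upper bounds have bounded curvature, and for small $\mu$ their curvature is small.

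The mechanism is stress concentration. A corrugation at the buckling wavelength $\sqrt h$ changes the effective stiffness of the wall by a relative amount of order $\mu^2$. By modulating it we raise the axial stress in a smaller region by a factor $1+c\mu^2$, without disturbing the rest of the shell. There is room to nest a number of such amplifiers proportional to $\log(1/h)$.

Several of our tools are classical. Combining deflection and stress function into one complex unknown is standard in linear shell theory \cite{novo}. Concentration caused by bounded coefficients, and the perturbative $L^p$ estimate that limits it, go back to Meyers \cite{meyers}. We use two-scale expansions \cite{blp}; see \cite{velc} for the homogenization of wrinkled plates. Prescribing the deformed shape and solving for the unloaded one is the inverse method of elasticity \cite{shield}. Absorbing errors into corrugation amplitudes is an idea of Nash \cite{nash}.

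Section~\ref{sec:gen} defines the buckling load and states the main theorem. Section~\ref{sec:safe} proves the lower bounds. Section~\ref{sec:cell} describes periodically corrugated shells, with one technical proof deferred to Appendix~\ref{app}. The amplifiers are built in Section~\ref{sec:amp} and assembled in Section~\ref{sec:upper}, which gives the upper bounds. Section~\ref{sec:disc} discusses the meaning and the limits of the result.

\section{Buckling of imperfect shells}
\label{sec:gen}

The shell has radius $1$, thickness $h$ and Poisson's ratio $\nu$. Let $\tau=h/\sqrt{12(1-\nu^2)}$. We measure inward deflections in units of $\tau$, and the axial and circumferential coordinates $x,y$ in units of $\sqrt\tau$. To exclude edge effects we impose periodicity along the axis, with physical period $L$. The domain is the torus
\[
\Omega=(\mathbb R/\ell_1\mathbb Z)\times(\mathbb R/\ell_2\mathbb Z),\qquad \ell_1=L/\sqrt\tau,\quad \ell_2=2\pi/\sqrt\tau .
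\]
We fix $L$ and $\nu$ and take $h$ so small that $1\le\sqrt{\ell_1}\le\ell_2$. The $L^2$ norm is denoted by $\|\cdot\|$. The letters $c,C$ without subscripts stand for positive absolute constants, which may change from line to line.

Let $w_0\in H^2(\Omega)$ be the imperfection, $v$ the deflection and $\Phi$ the periodic part of the Airy stress function. Write $[f,g]=f_{xx}g_{yy}+f_{yy}g_{xx}-2f_{xy}g_{xy}$. The von K\'arm\'an--Donnell equations are
\begin{equation}\label{vkd}
\Delta^2v=[W,F],\qquad \Delta^2\Phi+[W,v]-\tfrac12[v,v]=0,
\end{equation}
where
\[
W=\tfrac12y^2+w_0+v,\qquad F=\Phi-\lambda y^2 .
\]
The mean compressive stress divided by Young's modulus is $\lambda h/\sqrt{3(1-\nu^2)}$. Hence $\lambda=1$ is the classical load.

Both $v$ and $\Phi$ belong to $\CH=H^2(\Omega)/\{\text{constants}\}$. We equip $\CH$ with the norm $\|D\phi\|$, where
\[
D\phi=(\phi_x,\nabla^2\phi),\qquad \|D\phi\|^2=\|\phi_x\|^2+\|\Delta\phi\|^2 .
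\]
The second equation in \eqref{vkd} determines $\Phi$ from $v$. The first then says that $v$ is a critical point of
\[
\CE(v)=\tfrac12\|\Delta v\|^2+\tfrac12\|\Delta\Phi\|^2-\lambda\int_\Omega(v_x^2+2w_{0,x}v_x).
\]
The second variation is
\begin{equation}\label{second}
\delta^2\CE(\phi)=\|\Delta\phi\|^2+\|\Delta^{-1}[W,\phi]\|^2-\int_\Omega\phi\,[F,\phi].
\end{equation}
An equilibrium is \emph{stable} if \eqref{second} is positive for all $\phi\ne0$ in $\CH$. It is then coercive, being a compact perturbation of $\|\Delta\phi\|^2$.

\begin{definition}
The \textbf{buckling load} $\lambda(w_0)$ is the supremum of those $\Lambda$ for which there is a continuous curve $[0,\Lambda]\ni\lambda\mapsto v_\lambda\in\CH$ of stable equilibria with $v_0=0$. This curve is the \textbf{trivial branch}. The \textbf{worst-case knockdown factors} are
\[
\kappa(h,\mu)=\inf_{\|w_0\|_{L^\infty}\le\mu}\lambda(w_0),\qquad
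\kappa_2(h,\mu)=\inf_{\|w_0\|_{C^2}\le\mu}\lambda(w_0).
\]
\end{definition}

Clearly $\kappa\le\kappa_2$. The physical amplitude of $w_0$ is $\tau\|w_0\|_{L^\infty}$, and $\nabla^2w_0$ is the physical error in curvature. We prove the lower bounds for the larger class and the upper bounds for the smaller one.

\begin{theorem}[Worst-case buckling load]\label{th:main}
The following hold for all sufficiently small $h$. Constants with subscripts may also depend on $L$ and $\nu$.
\begin{itemize}
\item[(i)] Uniformly in $\mu>0$, we have $\kappa(h,\mu)\ge c_0(1+\mu)^{-C}h^{3/8}$.
\item[(ii)] For each fixed $\mu\in(0,1]$,
\[
c_\mu h^{C\mu^2}\le\kappa(h,\mu)\le\kappa_2(h,\mu)\le C_\mu h^{c\mu^2}.
\]
\item[(iii)] For each $\gamma<3/8$ there is $\mu_\gamma<\infty$ such that $\kappa_2(h,\mu_\gamma)\le C_\gamma h^{\gamma}$.
\end{itemize}
\end{theorem}

Since $\kappa$ is nonincreasing in $\mu$, parts (i) and (iii) give a sharp exponent.

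\begin{corollary}
If $\mu(h)\to\infty$ and $\mu(h)=h^{-o(1)}$, then the worst-case critical stress is $h^{11/8+o(1)}$.
\end{corollary}

We will use the inequality $|[f,g]|\le|\nabla^2f||\nabla^2g|$ and the identities
\begin{equation}\label{div}
\begin{split}
[f,g]&=(f_xg_{yy}+g_xf_{yy})_x-(f_xg_x)_{yy}\\
&=(f_xg_y+f_yg_x)_{xy}-(f_xg_x)_{yy}-(f_yg_y)_{xx}.
\end{split}
\end{equation}
The first identity gives the fully symmetric formula
\begin{equation}\label{tri}
\int\phi\,[f,g]=-\int(f_xg_x\phi_{yy}+f_x\phi_xg_{yy}+g_x\phi_xf_{yy}).
\end{equation}
It remains valid when a multiple of $y^2$ is added to $f$.

Tile $\Omega$ by congruent rectangles with sides between $1$ and $2$. For a field $G$, let $G^\sharp$ be the function equal on each tile to the $L^2$ norm of $G$ over that tile. Let $D^*G$ denote the functional $\phi\mapsto\int G\cdot D\phi$.

\begin{lemma}\label{lem:tri}
For $f,g\in\CH$ we have $[f,g]=D^*G$ with $G^\sharp\le C(Df)^\sharp(Dg)^\sharp$. In particular,
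\[
\Big|\int\phi\,[f,g]\Big|\le C\|(Df)^\sharp\|_{L^\infty}\|Dg\|\|D\phi\|\le C\|Df\|\|Dg\|\|D\phi\|.
\]
\end{lemma}
\begin{proof}
On each tile $\|f_x\|_{L^4}\le C\|f_x\|_{H^1}\le C(Df)^\sharp$. The contribution of the tile to the right side of \eqref{tri} is therefore at most $C(Df)^\sharp(Dg)^\sharp(D\phi)^\sharp$. The Riesz theorem, applied on each tile, gives $G$.
\end{proof}

The next lemma lets us bound the worst-case load without following the trivial branch of any one shell.

\begin{lemma}\label{lem:path}
Let $(w_0^t,\lambda^t,v^t)$, $0\le t\le1$, be a continuous path of equilibria in $H^2\times[0,\infty)\times\CH$ with $\lambda^0=0$ and $v^0=0$. If $v^1$ is not stable, then $\lambda(w_0^t)\le\lambda^t$ for some $t$.
\end{lemma}
\begin{proof}
By the implicit function theorem, stable equilibria are locally unique, and compact arcs of the trivial branch persist under small changes of $w_0$. Thus the trivial branch is a continuous function on the relatively open set $\{(w_0,\lambda):0\le\lambda<\lambda(w_0)\}$.

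Suppose $\lambda^t<\lambda(w_0^t)$ for all $t$. The set of $t$ for which $v^t$ lies on the trivial branch of $w_0^t$ contains $0$. It is closed by continuity and open by local uniqueness. So it contains $1$, and $v^1$ is stable, a contradiction.
\end{proof}

\section{Korn-like inequalities and safe loads}
\label{sec:safe}

Assume $|w_0|\le\mu$. In terms of $u=v+i\Phi$, equations \eqref{vkd} read
\begin{equation}\label{cplx}
\CA u:=\Delta^2u+iu_{xx}+i[w_0,u]=-2\lambda(w_0+v)_{xx}+[v,\Phi]-\tfrac i2[v,v].
\end{equation}
The bilinear form of $\CA$ has density
\[
b(Du,D\phi)=\nabla^2u:\nabla^2\phi-iu_x\phi_x+iw_0[u,\phi].
\]
Since $[u,\bar u]$ is real, this density is coercive at every point:
\begin{equation}\label{coerc}
\re\big((1+\mu+i)\,b(Du,D\bar u)\big)=(1+\mu)|\nabla^2u|^2+|u_x|^2-w_0[u,\bar u]\ge|Du|^2 .
\end{equation}
Hence $\CA u=D^*G$ is uniquely solvable, and $\|Du\|\le C(1+\mu)\|G\|$. Each localized version of this inequality gives a safe load.

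\begin{lemma}\label{lem:safe}
Let $\mathfrak n$ be a monotone norm on functions that are constant on tiles, with $\|f\|_{L^\infty}\le C\mathfrak n(f)$. Put $\|G\|_*=\mathfrak n(G^\sharp)$. Suppose that for some $K\ge1$
\begin{equation}\label{korn}
\|Du\|_*\le K\|G\|_*\qquad\text{whenever }\CA u=D^*G .
\end{equation}
Then $\lambda(w_0)\ge c(1+\mu)^{-2}K^{-2}/\mathfrak n(1)$.
\end{lemma}
\begin{proof}
Let $\delta=c/(K(1+\mu))$ and $0\le\lambda\le c\delta/(K(1+\mu)\mathfrak n(1))$. Then $\lambda\le\delta$. Apply $\CA^{-1}$ to the right side of \eqref{cplx}, for $u$ in the ball $\|Du\|_*\le\delta$. By Lemma~\ref{lem:tri} the result has norm at most
\[
CK(\lambda\mu\,\mathfrak n(1)+\lambda\delta+\delta^2)\le\delta,
\]
and its Lipschitz constant in $u$ is at most $CK(\lambda+\delta)\le1/2$. The fixed point is an equilibrium. It is continuous in $\lambda$ and vanishes at $\lambda=0$.

To prove stability, let $s=1/(4+4\mu)$. We have
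\[
\|\Delta^{-1}[W,\phi]\|^2\ge-2s\int\phi\,[W,\phi]-s^2\|\Delta\phi\|^2 .
\]
By \eqref{tri} and Lemma~\ref{lem:tri},
\[
-\int\phi\,[W,\phi]\ge\|\phi_x\|^2-\mu\|\Delta\phi\|^2-C\delta\|D\phi\|^2,\qquad
\Big|\int\phi\,[F,\phi]\Big|\le C\delta\|D\phi\|^2 .
\]
Therefore $\delta^2\CE(\phi)\ge(s-C\delta)\|D\phi\|^2>0$.
\end{proof}

\subsection{Localization to strips}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Let $\vartheta=c(1+\mu)^{-2}$. For $y_0\in\mathbb R$ define
\[
\omega(y)=\sum_{j\in\mathbb Z}\exp\Big(-\vartheta\sqrt{1+(y-y_0-j\ell_2)^2/\ell_1}\Big),\qquad \mathfrak n(f)=\sup_{y_0}\|\omega f\| .
\]
Then $|\omega'|\le\vartheta\omega/\sqrt{\ell_1}$, $|\omega''|\le2\vartheta\omega/\ell_1$ and $\mathfrak n(1)\le C\vartheta^{-1}\ell_1^{3/4}$. Since $\ell_1^{3/4}=(L^2/\tau)^{3/8}$, it suffices to prove \eqref{korn} with $K=C(1+\mu)^3$.

Write $u=u_0(y)+\tilde u$, where $u_0$ is the average in $x$. The Poincar\'e inequality in $x$, followed by an integration by parts in $y$, gives
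\begin{equation}\label{wp}
\|\omega\tilde u\|\le\ell_1\|\omega Du\|,\qquad\|\omega\tilde u_y\|\le C\sqrt{\ell_1}\|\omega Du\| .
\end{equation}
Let $m$ be the mean of $\omega^2u_0''$, so that $|m|\le|\Omega|^{-1}\|\omega\|\|\omega Du\|$. Choose a periodic $\phi_0(y)$ with $\phi_0''=\omega^2u_0''-m$, and set $\phi=\omega^2\tilde u+\phi_0$. Then
\[
D\phi=\omega^2Du-m\,D(y^2/2)+E .
\]
The only nonzero components of $E$ are
\[
E_{xy}=E_{yx}=(\omega^2)'u_x,\qquad E_{yy}=2(\omega^2)'\tilde u_y+(\omega^2)''\tilde u .
\]
By \eqref{wp}, $\|E/\omega\|\le C\vartheta\|\omega Du\|$.

Test $\CA u=D^*G$ with $\bar\phi$. Using \eqref{coerc}, and estimating the terms containing $m$ by $\|Du\|\le C(1+\mu)\|G\|$, we obtain
\[
\|\omega Du\|\le C(1+\mu)\|\omega G\|+C(1+\mu)^2\vartheta\|\omega Du\|+C(1+\mu)^3|\Omega|^{-1/2}\|\omega\|\|G\| .
\]
The second term is absorbed by the choice of $\vartheta$. Finally, $|\Omega|^{-1}\|\omega\|^2\|G\|^2$ is the average of $\|\omega G\|^2$ over $y_0$, so it is at most $C\|G\|_*^2$. This proves \eqref{korn}.
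\end{proof}

\subsection{Small amplitudes}

Let $(m,n)$ be the frequencies dual to $(x,y)$, and let $\varrho=(m^2+n^4)^{1/4}$. We use the following standard fact \cite{fari}, \cite[Ch.~I]{stein}. A multiplier $M$ satisfying
\begin{equation}\label{mikh}
|\partial_m^j\partial_n^kM|\le C_{jk}\,\varrho^{-2j-k}\qquad\text{for all }j,k
\end{equation}
defines a Calder\'on--Zygmund operator for the parabolic dilations, with norm $O(p)$ on $L^p(\mathbb R^2)$ for $p\ge2$. The same bound holds for functions of mean zero on $\Omega$, uniformly in $\ell_1,\ell_2$. Indeed, a smooth parabolic cutoff near the origin preserves \eqref{mikh}, and a continuous multiplier restricts to a lattice without increase of norm \cite{leeuw}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}(ii)]
By part (i) we may assume that $\mu$ is small. Take $\mathfrak n(f)=\|f\|_{L^p}$ with $p\ge2$. Let
\[
\CG=D(\Delta^2+i\partial_x^2)^{-1}D^*,\qquad J(f,H)=(0,\operatorname{cof}H),
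\]
where $f$ is a scalar and $H$ a symmetric matrix. The equation $\CA u=D^*G$ becomes
\[
Du=\CG G+\mathcal M\,Du,\qquad\mathcal M=-i\,\CG w_0J .
\]

The entries of the symbol of $\CG$ are $d_\alpha\bar d_{\alpha'}/((m^2+n^2)^2-im^2)$, where
\[
d_x=im,\quad d_{yy}=-n^2,\quad d_{xy}=-mn,\quad d_{xx}=-m^2 .
\]
Let $\chi(m,n)$ be a fixed smooth cutoff equal to $1$ near $0$. Write $\CG=\CG_s+\CG_r$, where $\CG_s$ consists of the entries of $\chi\CG$ with both indices in $\{x,yy\}$. In the norm $\|\cdot\|_*$ we claim that
\begin{equation}\label{split}
\|\CG_s\|\le Cp,\qquad\|\CG_r\|\le C .
\end{equation}

The entries of $\CG_s$ satisfy \eqref{mikh}. A smooth low-pass filter maps $\|\cdot\|_*$ boundedly into $L^p$, and $\|G\|_*\le C\|G\|_{L^p}$. This gives the first bound.

The other entries of $\chi\CG$ satisfy \eqref{mikh} with an extra factor $\varrho$. Their pieces at $\varrho\approx2^{-j}$ have kernels of $L^1$ norm $O(2^{-j})$, so they are convolutions with integrable kernels. The operator $(1-\chi)\CG$ has an ordinary symbol of order zero. It is bounded on $L^2$, and its kernel decays rapidly away from the origin. Its norm from one tile to another at distance $d$ is thus $O((1+d)^{-3})$. This gives the second bound.

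The range of $\CG_s$ has only $x$ and $yy$ components. The map $J$ sends these to a pure $xx$ component, which $\CG_s$ annihilates. Hence $\CG_sw_0J\CG_s=0$, and \eqref{split} yields
\[
\|\mathcal M^2\|\le C\mu^2p .
\]
For $p=c/\mu^2$ this is at most $1/2$. Then $(1-\mathcal M)^{-1}=(1+\mathcal M)(1-\mathcal M^2)^{-1}$, and \eqref{korn} holds with $K$ depending only on $\mu$. Since $\mathfrak n(1)=|\Omega|^{1/p}$ and $|\Omega|=2\pi L/\tau$, Lemma~\ref{lem:safe} completes the proof.
\end{proof}

\section{Uniform states of a corrugated shell}
\label{sec:cell}

For the upper bounds we prescribe the deformed shape $W$ and recover the imperfection afterwards. With $\Psi=v+iF$, equations \eqref{vkd} become
\begin{equation}\label{N}
\CN(\Psi,W):=\Delta^2\Psi+i[W,\Psi]-\tfrac i2[\re\Psi,\re\Psi]=0,
\end{equation}
and $w_0=W-y^2/2-\re\Psi$.

A \emph{corrugation} is a smooth real function $w$ that is $2\pi$-periodic in $x$, periodic in $y$, even in each variable and of mean zero. The average over its period cell is denoted by $\av{\cdot}$. For $S\in\mathbb C$ we look for solutions
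\[
\Psi=\tfrac12Sy^2+\psi,\qquad W=\tfrac12(1+\re S)y^2+w,
\]
with $\psi$ periodic and of mean zero. Writing $g=\re\psi$, we obtain the cell problem
\begin{equation}\label{cell}
\Delta^2\psi+i\psi_{xx}+i[w,\psi]+iSw_{xx}=(\re S)\im\psi_{xx}+\tfrac i2[g,g].
\end{equation}
With a solution we associate the flux
\begin{equation}\label{flux}
T=S-i\av{w_x\psi_x}+\tfrac i2\av{g_x^2}.
\end{equation}

The operator $\Delta^2+i\partial_x^2+i[w,\cdot]$ is elliptic. It is invertible on functions of mean zero, since the real part of its quadratic form is $\av{|\Delta\psi|^2}$. For small $S$, \eqref{cell} therefore has a unique small solution, smooth in $S$ and $w$, and
\[
T=a(w)S+O(|S|^2),\qquad a(w)\in\mathbb C .
\]

Ring corrugations $w=b_1\cos x+b_2\cos2x$ can be treated exactly, as in \cite{koit63}. Let $S=\sigma+iN$ with $|\sigma|<1$. On functions of $x$, equation \eqref{cell} is linear and uniquely solvable. Its solution is $\psi=\sum_kb_k(g_k+if_k)\cos kx$, where
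\[
f_k=\frac{k^2\sigma-N}{k^4+1+\sigma},\qquad g_k=k^2f_k-\sigma .
\]
Thus $T=S+b_1^2T_1(S)+b_2^2T_2(S)$, with $T_k$ smooth, $T_k(0)=0$, and
\begin{equation}\label{Tk}
\frac{T_k(iN)}{iN}=\frac{k^2}{2(k^4+1)}\Big(i+k^2+\frac{Nk^4}{2(k^4+1)}\Big).
\end{equation}
For $k=1,2$ the real parts of the last factor are $1+N/4$ and $4+8N/17$. They differ for all $N\in[-4,0]$. Hence \emph{the two numbers \eqref{Tk} are linearly independent over $\mathbb R$ for all $N\in[-4,0]$}, and the two amplitudes control the complex flux.

Fix a small $\beta>0$ and let $w_*=\beta(\cos x+\cos2x)$. We label the nearby ring corrugations $w_z$ by
\[
z=a(w)-1=\sum_{k=1}^2\frac{b_k^2k^2}{2(k^2-i)} .
\]
Let $z_0$ correspond to $w_*$. The family $w_z$ is defined for $|z-z_0|\le c\beta^2$, and its flux $T(S,z)$ is real-affine in $z$. We call the solution with $w=w_*$ and $S=iN$ the \emph{uniform state with stress $N$}. Its load is $\lambda=-N/2$.

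To reach the exponent $3/8$ we need a whole half-plane of coefficients.

\begin{lemma}\label{lem:cell}
Let $\CK\subset\{\re z>0\}$ be compact, with $z_0\in\CK$. There is a smooth family of corrugations $w_z$ with a common period cell, defined for $z$ near $\CK$, such that $a(w_z)=1+z$. It coincides with the ring family near $z_0$.
\end{lemma}

The lemma is proved in Appendix~\ref{app}.

\section{Stress amplifiers}
\label{sec:amp}

Let $Q_\rho=(-\rho^2,\rho^2)\times(-\rho,\rho)$.

\subsection{The homogenized equation}

Introduce the slow variables $X=\eps^2x$, $Y=\eps y$ and the ansatz
\begin{equation}\label{ansatz}
\begin{split}
\Psi&=\eps^{-2}\Theta(X,Y)+\psi(X,Y,x,y),\\
W&=\tfrac12y^2+\eps^{-2}\re\Theta(X,Y)+w_{z(X,Y)}(x,y).
\end{split}
\end{equation}
Here $\psi$ is periodic in $(x,y)$ and $\av\psi=0$. We treat slow and cell variables as independent, replacing $\partial_x$ by $\partial_x+\eps^2\partial_X$ and $\partial_y$ by $\partial_y+\eps\partial_Y$. Then $\CN(\Psi,W)$ is a polynomial in $\eps$.

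By the second identity in \eqref{div}, the bracket of two periodic terms $f,g$ has cell average $-\eps^2\partial_Y^2\av{f_xg_x}+O(\eps^3)$. The bracket of a slow term with a term of cell mean zero has average zero. Therefore
\[
\CN=\CN_f+\eps^2\CN_s,\qquad\av{\CN_f}=0,\quad\CN_s=\CN_s(X,Y;\eps),
\]
and both parts are polynomials in $\eps$.

At $\eps=0$ the equation $\CN_f=0$ is the cell problem \eqref{cell} with $S=\Theta_{YY}$. The equation $\CN_s=0$ is then
\begin{equation}\label{slow}
\partial_Y^2\,T(\Theta_{YY},z)+\CB(\Theta)=0,
\end{equation}
where
\[
\CB(\Theta)=i\Theta_{XX}+i[\re\Theta,\Theta]-\tfrac i2[\re\Theta,\re\Theta].
\]
The linearization at $\Theta=0$ is $(a\Theta_{YY})_{YY}+i\Theta_{XX}=0$, with $a=1+z$. It is solved by $\Theta=U_{YY}$ whenever $a=-iU_{XX}/U_{YYYY}$.

\subsection{A linear amplifier}

\begin{lemma}\label{lem:lin}
Let $\re a_0>1$, $0<\alpha<3/2$ and $U_0=Y^4/24+ia_0X^2/2$. There are $r\in(0,1)$, a real $A\ge(2/r)^\alpha$, and a smooth function $U$, even in $X$ and in $Y$, with these properties:
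\begin{itemize}
\item $U=U_0$ outside $Q_1$, and $U=AU_0+c_1+c_2Y^2$ in $Q_r$ for some $c_1,c_2\in\mathbb C$;
\item $U_{YYYY}\ne0$ and $\re(-iU_{XX}/U_{YYYY})>1$ everywhere.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Step 1.} At first we require only $\re a>0$, that is,
\begin{equation}\label{jac}
\im(U_{XX}\overline{U}_{YYYY})>0 .
\end{equation}
This condition is preserved by independent dilations of $X$ and $Y$. It is also preserved by real-linear maps of the target $\mathbb C$ with positive determinant.

Say that $U$ has \emph{state} $(f_1,f_2)$ on the box $|X|<x_0$, $|Y|<y_0$ if there
\[
U=\frac{f_1}{24}\Big(\frac Y{y_0}\Big)^4+\frac{f_2}2\Big(\frac X{x_0}\Big)^2+c_1+c_2Y^2 .
\]
A \emph{move} adds a smooth even function with compact support in the box, preserves \eqref{jac}, and produces a state on a smaller box. By the invariances, it suffices to construct a move for the state $(1,i)$ on the unit box. Let $0\le\zeta\le1$ be an even cutoff supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. We use three moves, listed with the factors by which they multiply $(x_0,y_0)$.

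(M1) \emph{For a real matrix $M$ with $\det M>0$: $(f_1,f_2)\mapsto\theta^4(f_1,f_2)M$, with factors $(\theta^2,\theta)$ and $\theta=\theta(M)$.} For $M$ near the identity, interpolate between the two polynomials using $\zeta(X)\zeta(Y)$ and take $\theta=1/2$. A general $M$ is a finite product of such matrices.

(M2) \emph{For small $s$: $(f_1,f_2)\mapsto(cs^3f_1,f_2/4)$, with factors $(1/2,s)$.} Start with $(c/s-1)\zeta(Y/2s)$. Cancel its moments of orders $0$ and $2$ by $O(c)$ multiples of two fixed even bumps in $1/2<|Y|<1$. For small $c$ the result exceeds $-1$. It is the fourth derivative of an even function $P$ supported in $(-1,1)$. Add $\zeta(X)P(Y)$ to $U$. The left side of \eqref{jac} becomes $1+\zeta P''''>0$, and $U_{YYYY}=c/s$ on the new box.

(M3) \emph{For small $s$: $(f_1,f_2)\mapsto(f_1/16,csf_2)$, with factors $(s,1/2)$.} In the same way, choose an even $P$ supported in $(-1,1)$ with $P''>-1$ and $P''=c/s-1$ on $[-s,s]$. Add $i\zeta(Y)P(X)$. The left side of \eqref{jac} becomes $1+\zeta P''>0$.

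\textbf{Step 2.} Apply (M2) with parameter $s$, then (M3) with parameter $s^2/2$. The box shrinks by $(s^2/4,s/2)$, and
\[
(f_1,f_2)\mapsto(\alpha_1f_1,\alpha_2f_2),\qquad\alpha_1=cs^3/16,\quad\alpha_2=cs^2/8 .
\]
Next use (M1) with the rotation $(f_1,f_2)\mapsto(f_2,-f_1)$, repeat the two moves, and rotate back. Both entries are now multiplied by the same number, a constant times $s^5$. The box $Q_1$ has become $Q_{r_1}$, where $r_1$ is a constant times $s^2$. Thus $U_{YYYY}$ and $U_{XX}$ are both multiplied by
\[
A_1=\mathrm{const}\cdot s^5r_1^{-4}=\mathrm{const}\cdot r_1^{-3/2}.
\]
Fix $s$ so small that $A_1>r_1^{-\alpha}$. Let $U_1$ be the result of these moves applied to $U_0$ on $Q_1$.

\textbf{Step 3.} The coefficient $a$ of $U_1$ ranges over a compact subset of $\{\re a>0\}$. The coefficient of $U_1(\sqrt KX,Y)$ is $K$ times larger, so its real part exceeds $1$ for a large fixed $K$.

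Starting from $U_0$, change the coefficient from $a_0$ to $Ka_0$ by finitely many moves (M1) close to the identity, leaving $U_{YYYY}$ unchanged on the successive inner boxes. The coefficient stays close to the segment $[a_0,Ka_0]$, hence in $\{\re a>1\}$. Then nest $n$ parabolically rescaled multiples of the perturbation $(U_1-U_0)(\sqrt KX,Y)$, and return from $Ka_0$ to $a_0$ as before.

We obtain $A=A_1^n$ and $r=c_Kr_1^n$, with $c_K$ independent of $n$. For large $n$ we have $A\ge(2/r)^\alpha$.
\end{proof}

\subsection{Nonlinear amplifiers}

\begin{theorem}[Amplifier]\label{th:amp}
Consider either of the following cases.
\begin{itemize}
\item[I.] $0<\eta\le c\beta^2$, $A=1+\eta$, $R=4$ and $N_*=4/A$.
\item[II.] $0<\alpha<3/2$, and $R>2$, $A\ge R^\alpha$, $N_*>0$ are suitable numbers depending only on $\alpha$ and $\beta$.
\end{itemize}
For all large $\rho$ and all $N\in[-N_*,0]$ there are functions $\Psi=V+g+iF$ and $W=y^2/2+V+w$ on $\mathbb R^2$, with $V,g,F,w$ real and smooth in $(N,x,y)$, such that:
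\begin{itemize}
\item[(a)] Outside $Q_\rho$ they form the uniform state with stress $N$, and $V=0$. In $Q_{\rho/R}$ they form the uniform state with stress $AN$, apart from a constant value of $V$ and a constant added to $F$. If $N=0$, then $\Psi=0$.
\item[(b)] $|\CN(\Psi,W)|\le C_1\rho^{-7}$.
\item[(c)] $|g|+|DV|+|DF|\le C_1|N|$ and $\|w\|_{C^2}+\|g\|_{C^2}\le C_1$.
\item[(d)] In Case I, $\|w\|_{C^2}+\|g\|_{C^2}\le C\beta$ and $|DV|\le C\eta$.
\end{itemize}
The constant $C_1$ is independent of $N$ and $\rho$.
\end{theorem}

\begin{proof}
We use \eqref{ansatz} with $\eps=2/\rho$ and put $r=2/R$. In slow variables the two boxes are $Q_2$ and $Q_r$. Let $\CS$ be the space of smooth complex functions that are even in $X$ and in $Y$ and vanish both outside $Q_2$ and in $Q_r$. Let $\zeta(X,Y)$ be an even cutoff supported in $Q_1$ and equal to $1$ on $Q_r$.

\textbf{Step 1. An approximate solution of \eqref{slow}.} In Case I use the ring family and set
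\[
\Theta^0=\tfrac12iN(1+\eta\zeta)Y^2,\qquad T^0=\zeta\,T(iAN,z_0)+(1-\zeta)\,T(iN,z_0).
\]
In Case II take $U,r,A$ from Lemma~\ref{lem:lin} with $a_0=1+z_0$. Use the family of Lemma~\ref{lem:cell}, with $\CK$ the range of $-iU_{XX}/U_{YYYY}-1$. Set $\Theta^0=iNU_{YY}$ and
\[
T^0=NU_{XX}+\zeta\big(T(iAN,z_0)-iANa_0\big)+(1-\zeta)\big(T(iN,z_0)-iNa_0\big).
\]

In both cases $(\Theta^0,T^0)$ has the required uniform values outside $Q_1$ and, up to a constant in $\Theta^0$, in $Q_r$. The error $e=T^0_{YY}+\CB(\Theta^0)$ belongs to $\CS$, and $\int e=0$ by \eqref{div}. In every $C^k$ norm it is $O(\eta|N|)$ in Case I, with absolute constants, and $O(N^2)$ in Case II.

\textbf{Step 2. Moment conditions.} Let $e\in\CS$ be any function with $\int e=0$. There are even functions $n_0(X),n_1(X)$, linear in $e$ and vanishing for $|X|\ge4$, such that
\[
n_0''=\int_0^\infty e\,dY\quad\text{for all }X,\qquad n_1''=\int_0^\infty Ye\,dY\quad\text{for }|X|\le1 .
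\]
For $n_0$ this uses evenness and $\int e=0$. For $n_1$ we integrate twice from $0$ and cut off. Suppose that $e_1\in\CS$ satisfies
\begin{equation}\label{mom}
\int_0^\infty Y^je_1\,dY=-n_j'',\qquad j=0,1 .
\end{equation}
Then
\begin{equation}\label{Tprime}
\tilde T(X,Y)=-\int_Y^\infty(s-Y)(e+e_1)(X,s)\,ds
\end{equation}
solves $\tilde T_{YY}+e_1+e=0$. The condition for $j=0$ makes $\tilde T$ even in $Y$, and both conditions together make it vanish in $Q_r$. Hence $\tilde T\in\CS$.

Fix six even bumps $\gamma_1(Y),\dots,\gamma_6(Y)\ge0$ whose supports for $Y>0$ lie in disjoint subintervals of $(1,2)$. For any two of them, the matrix of moments $\int_0^\infty Y^j\gamma_k\,dY$, $j=0,1$, is invertible.

\textbf{Step 3. An exact solution of \eqref{slow}.} Let $\Theta=\Theta^0+\tilde V+i\tilde F$, where
\[
\tilde V=q_1(X)\gamma_1+q_2(X)\gamma_2,\qquad\tilde F=q_3(X)\gamma_3+q_4(X)\gamma_4,
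\]
with $q_k$ real. On the supports of the bumps $\Theta^0=iNY^2/2$. Hence
\[
e_1:=\CB(\Theta)-\CB(\Theta^0)=-(\tilde F+N\tilde V)_{XX}+i\big(\tilde V_{XX}+\tfrac12[\tilde V,\tilde V]\big).
\]
Integration by parts gives, for $j=0,1$,
\[
\int_0^\infty Y^j[q\gamma_k,q\gamma_k]\,dY=-(q^2)''\int_0^\infty Y^j(\gamma_k')^2\,dY .
\]
Therefore \eqref{mom} follows from
\[
\int_0^\infty Y^j\big(\tilde V-\tfrac12\tilde V_Y^2\big)dY=-\im n_j,\qquad
\int_0^\infty Y^j(\tilde F+N\tilde V)\,dY=\re n_j .
\]
For each $X$ these are four algebraic equations with invertible linear part. The inverse function theorem gives a unique small solution, which vanishes where $n_0=n_1=0$. With $\tilde T$ from \eqref{Tprime} we have $(T^0+\tilde T)_{YY}+\CB(\Theta)=0$. The functions $\tilde V,\tilde F,\tilde T$ are smooth in $N$ and obey the same bounds as $e$.

It remains to find $z(X,Y)$ such that
\begin{equation}\label{control}
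N^{-1}T(\Theta_{YY},z)=N^{-1}(T^0+\tilde T).
\end{equation}
Both sides extend smoothly to $N=0$.

In Case I this equation is affine in $z$, and $z_0$ solves it up to $O(\eta)$. Since $\Theta_{YY}=iN(1+O(\eta))$, the independence of the numbers \eqref{Tk} shows that $N^{-1}\partial_zT$ has a bounded inverse. Here $\partial_z$ is the real differential. Hence $z-z_0=O(\eta)$, which is within the ring family because $\eta\le c\beta^2$.

In Case II equation \eqref{control} reduces at $N=0$ to $i(1+z)U_{YYYY}=U_{XX}$. The implicit function theorem solves it for $|N|\le N_*$, and $N^{-1}\partial_zT$ is again invertible.

In both cases $z=z_0$ outside $Q_2$ and in $Q_r$, by uniqueness. Let $\psi$ be the solution of \eqref{cell} with $S=\Theta_{YY}$ and $w=w_z$. The triple $(\Theta,\psi,z)$ solves $\CN_f=\CN_s=0$ at $\eps=0$.

\textbf{Step 4. Higher orders.} We add corrections $\eps^j(\Theta_j,\psi_j,z_j)$ for $j=1,\dots,6$. They will vanish outside $Q_2$ and in $Q_r$, and be invariant under $(X,x)\mapsto(-X,-x)$ and $(Y,y)\mapsto(-Y,-y)$. The construction is carried out for $\Theta/N$, $\psi/N$ and $\CN/N$, so it is smooth up to $N=0$.

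Suppose the corrections of order less than $j$ are known. The coefficient of $\eps^j$ in $(\CN_f,\CN_s)$ is the linearized leading-order operator applied to $(\Theta_j,\psi_j,z_j)$, plus a known pair $(e_f,e)$. This pair has the reflection symmetries. It vanishes outside $Q_2$ and in $Q_r$, where the ansatz is an exact solution.

Moreover $\int e=0$. Indeed, after the outer uniform state is subtracted, \eqref{div} expresses every term of $\CN$ as a derivative of a function that is periodic in the cell variables and compactly supported in $(X,Y)$. Hence $\int\CN_s\,dX\,dY=0$ for every $\eps$.

The linearized cell problem is invertible: on functions of $x$ in Case I, and because $S$ is small in Case II. It determines $\psi_j$ from $\Theta_{j,YY}$, $z_j$ and $e_f$, at each point $(X,Y)$. The remaining equation is
\[
\tilde T_{YY}+\CB'(\Theta)\Theta_j+e=0,\qquad
\tilde T=\partial_zT\,z_j+\partial_ST\,\Theta_{j,YY}+e_2,
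\]
where $e_2\in\CS$ is determined by $e_f$.

Take $\Theta_j=q_5(X)\gamma_5+q_6(X)\gamma_6$, with complex $q_5,q_6$. On its support $\Theta=iNY^2/2$, so
\[
e_1:=\CB'(\Theta)\Theta_j=(i\Theta_j-N\re\Theta_j)_{XX}.
\]
Conditions \eqref{mom} now follow from an invertible linear system for $q_5,q_6$. Formula \eqref{Tprime} gives $\tilde T\in\CS$, and the invertibility of $N^{-1}\partial_zT$ gives $z_j\in\CS$. This completes the induction.

Taylor's formula now yields (b), and (a) holds by construction. For the corrected fields put $V=\eps^{-2}\re\Theta$, $g=\re\psi$ and $w=w_z$. The components of $D(\eps^{-2}\Theta)$ are $\Theta_X$, $\eps^2\Theta_{XX}$, $\eps\Theta_{XY}$ and $\Theta_{YY}$, which gives (c). In Case I the leading terms satisfy $\re\Theta=O(\eta)$ and $b_k=O(\beta)$. The corrections and the slow derivatives of the cell terms contribute $O(\eps)$. This gives (d) for large $\rho$.
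\end{proof}

\begin{remark}\label{rem:period}
\rm The axial period of the corrugations has to divide $\ell_1$. We therefore replace $w_z(x,y)$ by $w_z(k_0x,y)$, where $k_0=2\pi\lfloor\ell_1/2\pi\rfloor/\ell_1\to1$ as $h\to0$. The cell solution and the flux depend smoothly on $k_0$, and the invertibility conditions used above are open. In Case II the error in Step 1 becomes $O(N^2+|N||k_0-1|)$, and \eqref{control} is solved near $(N,k_0)=(0,1)$. Nothing else changes. Thus Theorem~\ref{th:amp} holds uniformly for $k_0$ near $1$.
\end{remark}

\section{Buckling load of the corrugated shell}
\label{sec:upper}

We now prove the upper bounds in Theorem~\ref{th:main}(ii) and (iii). We nest amplifiers until the stress at the center is twice the classical one, correct the result to a path of exact equilibria, and apply Lemma~\ref{lem:path}.

\subsection{Nesting the amplifiers}

The parameters are chosen in the following order, all independently of $h$.
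\begin{enumerate}
\item For (ii) let $\beta=c\mu$. For (iii) let $\beta$ be a small absolute constant and let $\alpha=4\gamma$, where we may assume $\gamma>0$.
\item Let $m\ge1$ bound $\|w\|_{C^2}+\|g\|_{C^2}$ for all amplifiers to be used. By Theorem~\ref{th:amp}(c),(d) it does not depend on $\eta$. For (ii) take $m=1$. Put $\delta=c/m$.
\item Let $\eta=c\min(\beta^2,\delta)$.
\item Choose an integer $n_0$ as described below, and finally a large $\rho_0$.
\end{enumerate}

Amplifier number $j=0,1,\dots,n-1$ has parameters $(A_j,R_j)$. For (ii) all are of type I. For (iii) the first $n_0$ are of type I and the others of type II. For $t\in[0,1]$ define
\[
\rho_{j+1}=R_j\rho_j,\qquad N_0=-4t,\qquad N_{j+1}=N_j/A_j .
\]
Amplifier $j$ is used with $\rho=\rho_{j+1}$ and $N=N_{j+1}$. We take $n_0$ so large that $|N|\le N_*$ and $C_1|N|\le\delta$ for all amplifiers with $j\ge n_0$. Put $\rho_*=\rho_{n_0}=4^{n_0}\rho_0$.

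Let $n$ be the largest integer for which $Q_{3\rho_n}$ fits in a period cell of $\Omega$. For small $h$ we have $n>n_0$, and $\rho_n$ is comparable to $\sqrt{\ell_1}$, hence to $h^{-1/4}$.

By Theorem~\ref{th:amp}(a), consecutive amplifiers fit together after constants are added. Outside $Q_{\rho_n}$ we use the uniform state with stress $N_n$. We obtain fields
\[
\Psi^a=V+g+iF^a,\qquad W^a=\tfrac12y^2+V+w,
\]
for which $V$, $g$, $w$ and $F^a+\lambda^ty^2$ are functions on $\Omega$. The load is
\begin{equation}\label{load}
\lambda^t=\frac{2t}{A_0\cdots A_{n-1}}\le
\begin{cases}C_\mu h^{c\mu^2}&\text{for (ii)},\\ C_\gamma h^{\gamma}&\text{for (iii)}.\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{small}
\begin{gathered}
|DV|\le\delta\ \text{ and }\ |w|\le m\quad\text{on }\Omega,\\
|g|\le\tfrac12\quad\text{in }Q_{\rho_*},\qquad |g|+|DF^a|\le\delta\quad\text{outside }Q_{\rho_*}.
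\end{gathered}
\end{equation}

Let $\pi_\rho$ be the $L^2(Q_\rho)$ projection onto the span of $1$ and $y$. With norms over $Q_\rho$,
\begin{equation}\label{poinc}
\|\phi-\pi_\rho\phi\|+\rho\|(\phi-\pi_\rho\phi)_y\|\le C\rho^2(\|\phi_x\|+\|\phi_{yy}\|).
\end{equation}
For $\rho=1$ this follows by subtracting the average in $x$ and interpolating in $y$. The general case follows by scaling.

The residual $\CN$ of a single amplifier is supported in $\overline{Q_\rho}$. It is orthogonal to affine functions, because the amplifier is a compactly supported perturbation of an exact solution and the terms of $\CN$ are double divergences. By \eqref{poinc} and Theorem~\ref{th:amp}(b), its norm in $\CH^*$ is $O(\rho^{-7}\rho^{3/2}\rho^2)$. Summing over the amplifiers gives
\begin{equation}\label{res}
\|\CN(\Psi^a,W^a)\|_{\CH^*}\le C_2\rho_0^{-7/2}.
\end{equation}
Here and below $C_2$ is independent of $h$, $t$ and $\rho_0$.

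\subsection{Exact equilibria}

The linearized equations for a fixed imperfection need not be invertible, since we are driving the center of the shell past its buckling load. We avoid this by keeping the deformed shape fixed near the center and letting the imperfection change there.

Let $\chi$ be a parabolically scaled cutoff equal to $1$ on $Q_{\rho_*}$ and supported in $Q_{2\rho_*}$. Define
\[
P\phi=\chi\,(\phi-\pi_{3\rho_*}\phi).
\]
By \eqref{poinc}, $\|DP\phi\|\le C\|D\phi\|$. In $Q_{\rho_*}$ we have $DP\phi=D\phi$. We seek a solution of \eqref{N} of the form
\[
\Psi=\Psi^a+u,\qquad W=W^a+(1-P)u_1,\qquad u_1=\re u,
\]
with $u$ periodic. The corresponding imperfection is
\begin{equation}\label{imp}
w_0=w-g-Pu_1 .
\end{equation}
The equation for $u$ is
\begin{equation}\label{corr}
\CL u=-\CN(\Psi^a,W^a)-i[(1-P)u_1,u]+\tfrac i2[u_1,u_1],
\end{equation}
where
\[
\CL u=\Delta^2u+i[W^a,u]-[F^a,(1-P)u_1]-i[V+g,Pu_1].
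\]

\begin{lemma}
The real-linear operator $\CL$ is invertible from $\CH$ to $\CH^*$, and $\|\CL^{-1}\|\le Cm$.
\end{lemma}
\begin{proof}
We have
\[
\int\bar u\,\CL u=\|\Delta u\|^2-i\|u_x\|^2+i\int w\,[u,\bar u]+E,
\]
where $E$ collects the terms containing $V$, $F^a$ and $g$.

By \eqref{tri} and \eqref{small}, the terms containing $V$ are at most $C\delta\|Du\|^2$. The same holds for the term containing $F^a$, because $D(1-P)u_1=0$ in $Q_{\rho_*}$. The remaining term is $-i\int g\,[Pu_1,\bar u]$. The box $Q_{\rho_*}$ contributes at most $\frac12\|\Delta u\|^2$ to it, and the complement at most $C\delta\|Du\|^2$. Hence
\[
|E|\le\tfrac12\|\Delta u\|^2+C\delta\|Du\|^2 .
\]
The integral $\int w\,[u,\bar u]$ is real, with modulus at most $m\|\Delta u\|^2$. Therefore
\[
\re\Big((2m+4+i)\int\bar u\,\CL u\Big)\ge(1-Cm\delta)\|Du\|^2\ge\tfrac12\|Du\|^2 .
\]
The real Lax--Milgram lemma completes the proof.
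\end{proof}

By Lemma~\ref{lem:tri} and \eqref{res}, the contraction principle solves \eqref{corr} for large $\rho_0$, with
\[
\|Du\|\le C_2\rho_0^{-7/2}.
\]
The solution is continuous in $t$ and vanishes at $t=0$.

We next check the size of the imperfection. By \eqref{poinc}, the function $\tilde u=u-\pi_{3\rho_*}u$ has $H^2(Q_{3\rho_*})$ norm at most $C_2\rho_0^{-3/2}$. Equation \eqref{corr} expresses $\Delta^2\tilde u$ as the residual plus linear and quadratic terms in the derivatives of $\tilde u$ of order at most two. The coefficients are uniformly bounded.

We apply interior estimates for $\Delta^2$ on unit discs. The right side is in $L^1$, so $\tilde u\in H^{s}_{\rm loc}$ for every $s<3$, and hence $\nabla^2\tilde u\in L^4_{\rm loc}$. The right side is then in $L^2_{\rm loc}$, so $\tilde u\in H^4_{\rm loc}\subset C^2$. Each of these norms is $O(\rho_0^{-3/2})$. Thus
\[
\|Pu_1\|_{C^2}\le C_2\rho_0^{-3/2}.
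\]
For large $\rho_0$, formula \eqref{imp} gives $\|w_0^t\|_{C^2}\le C\beta\le\mu$ for (ii), and $\|w_0^t\|_{C^2}\le m+1=:\mu_\gamma$ for (iii). These bounds hold for all $t$ and all small $h$.

\subsection{Loss of stability}

Let $\phi$ be $\cos x$ multiplied by a slowly varying cutoff supported in a fixed disc $B$. If $B$ is large enough, then
\begin{equation}\label{neg}
\|\Delta\phi\|^2+\|\phi\|^2-4\|\phi_x\|^2<0 .
\end{equation}
This choice is independent of all other parameters, and we may assume $B\subset Q_{\rho_0}$.

At $t=1$ the approximate solution in $Q_{\rho_0}$ is the uniform state with stress $-4$. For large $\rho_0$ the exact solution therefore satisfies
\[
\|\nabla^2(W-y^2/2)\|_{L^2(B)}+\|\nabla^2(F+2y^2)\|_{L^2(B)}\le C\beta .
\]
It follows that $\int\phi\,[F,\phi]\ge4\|\phi_x\|^2-C\beta$.

The function $[W-y^2/2,\phi]$ is supported in $B$, is orthogonal to affine functions, and has $L^2$ norm at most $C\beta$. By duality and the Poincar\'e inequality on $B$,
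\[
\|\Delta^{-1}[W,\phi]\|\le\|\Delta^{-1}\phi_{xx}\|+C\beta\le\|\phi\|+C\beta .
\]
By \eqref{second} and \eqref{neg}, $\delta^2\CE(\phi)<0$ when $\beta$ is below an absolute constant.

We have constructed a continuous path of equilibria that starts at zero load and ends at an unstable state. By Lemma~\ref{lem:path}, one of its imperfections satisfies $\lambda(w_0^t)\le\lambda^t$. The upper bounds now follow from \eqref{load}, and Theorem~\ref{th:main} is proved. \qed

\section{Discussion}
\label{sec:disc}

For fixed $h$ the implicit function theorem gives $\liminf_{\mu\to0}\kappa(h,\mu)\ge1$. For fixed $\mu>0$, Theorem~\ref{th:main} gives $\kappa_2(h,\mu)\to0$ as $h\to0$. The two limits do not commute. In particular, a formula for the knockdown factor in terms of the amplitude-to-thickness ratio alone, such as Koiter's, cannot be a lower bound for all shapes of imperfection and all thicknesses. This remains so when the error in curvature is also required to be small.

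The exponent $3/8$ has a simple meaning. In physical units, stress is redistributed only within an axial strip of width $h^{1/4}$, while a single buckle has area $h$. If the elastic energy of the whole strip is concentrated in one buckle, the stress there grows by the factor $(h^{1/4}/h)^{1/2}=h^{-3/8}$. Section~\ref{sec:safe} shows that no imperfection of bounded amplitude can do more. Sections~\ref{sec:amp} and~\ref{sec:upper} show that this rate can be approached.

Within the von K\'arm\'an--Donnell model, the theorem confirms the prediction of \cite{grha13} that imperfections of shape change the scaling law. It also shows that the exponent $3/2$ cannot be produced by imperfections comparable to the thickness. By part (i), their amplitude would have to exceed the thickness by a power of $1/h$.

The result has three limitations. It concerns the shell model with periodic end conditions, and we have not proved the corresponding statement in three-dimensional elasticity. It is asymptotic, and the constants are not meant for design at practical thicknesses. Finally, it describes the worst imperfection of a given amplitude, and does not determine the buckling load of a typical one.

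\appendix
\section{Proof of Lemma~\ref{lem:cell}}
\label{app}

A ring corrugation on a wall of circumferential curvature $q$ has $a=1+z$, where
\begin{equation}\label{zq}
z=\sum_{k=1}^2\frac{b_k^2k^2}{2(k^2-iq)} .
\end{equation}
As $q$ ranges over $\mathbb R$, these values fill the right half-plane. We will create the curvature $q$ on most of the cell by a longer corrugation in $y$.

\textbf{Step 1. Choice of parameters.} We choose smooth functions $b_1,b_2,q$ of $z$ that satisfy \eqref{zq}, with $q=1$ near $z_0$. Let $q_z=\im z/\re z$, so that $q_{z_0}=25/49$. Let $0\le\vartheta(z)\le1$ be a cutoff equal to $1$ near $z_0$ and compactly supported in $\{\re z>0,\ 1/4<q_z<1\}$. Put
\[
q=q_z+\vartheta^2(1-q_z),\qquad d_2=\frac{4\vartheta^2(1-q_z)}{3q}\re z,\qquad d_1=\re z-d_2,
\]
with $d_2=0$ outside the support of $\vartheta$. Then $d_1>0$ and
\[
z=d_1(1+iq)+d_2(1+iq/4).
\]
This is \eqref{zq} with $b_k=\sqrt{2d_k(k^4+q^2)}/k^2$. Both amplitudes are smooth, since $b_2$ is $\vartheta$ times a smooth function.

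Choose also a smooth $t(z)\in[0,1]$ that vanishes near $z_0$ and equals $1$ wherever $\vartheta\ne1$.

\textbf{Step 2. The corrugation.} Let $0\le\chi\le1$ be smooth, even and $2\pi$-periodic. Take it equal to $1$ outside a set of small measure, and to $0$ on an interval. Choose a smooth even $2\pi$-periodic $G$ of mean zero with $G''=1$ on the support of $\chi$. Let $\chi_t=1-t+t\chi$. For large $\ell$ and $s=y/\ell$, set
\[
w=(q-1)\ell^2G(s)+\chi_t(s)\sum_kb_k\cos kx .
\]
Near $z_0$ this is the ring family. For every $z$ we have $q=1$ or $t=1$. Hence $1+(q-1)G''=q$ on the support of $\chi_t$.

Define
\[
a_\infty=\big\langle(1+\chi_t^2z)^{-1}\big\rangle^{-1},\qquad\Sigma(s)=\frac{a_\infty}{1+\chi_t^2z}.
\]
Since $\av\Sigma=1$, there is a periodic $H$ of mean zero with $H''=\Sigma-1$. Let
\[
\tilde\psi=\ell^2H(s)+i\Sigma\chi_t\sum_k\frac{b_k\cos kx}{k^2-iq}.
\]

\textbf{Step 3. The effective coefficient.} We have $a(w)=1-i\av{w_x\psi_x}$, where $\psi$ solves
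\[
\Delta^2\psi+i[y^2/2+w,\;y^2/2+\psi]=0 .
\]
Substitute $\tilde\psi$ for $\psi$. The terms of order one cancel, so the residual is $O(\ell^{-2})$. By \eqref{div}, its average in $x$ is $\partial_y^2\big(\Sigma(1+\chi_t^2z)\big)=0$.

Test the equation for $\psi-\tilde\psi$ with its conjugate and take the real part. The Poincar\'e inequality on the period $2\pi$ in $x$ gives
\[
\av{|\Delta(\psi-\tilde\psi)|^2}^{1/2}=O(\ell^{-2}).
\]
The same estimate holds for the first derivatives in $z$. Indeed, the differentiated residual is again $O(\ell^{-2})$ with zero average in $x$. The differentiated operator is bounded uniformly in $\ell$ in this norm, by \eqref{tri}, because $\partial_zw_x$ and $\partial_zw_{yy}$ are bounded. Consequently
\[
a(w)=1+\av{\Sigma\chi_t^2z}+O(\ell^{-2})=a_\infty+O(\ell^{-2})
\]
in $C^1$ on compact sets of $z$.

Finally, $a_\infty\to1+z$ in $C^1$ on compact sets as the measure of $\{\chi\ne1\}$ tends to zero. Fix a compact convex neighborhood of $\CK$ in the open right half-plane. Choosing first $\chi$ and then $\ell$, we make $z\mapsto a(w)-1$ as close to the identity in $C^1$ there as we wish. It is then a diffeomorphism whose image contains a neighborhood of $\CK$, and it equals the identity near $z_0$. Reparametrizing the family by its inverse proves the lemma. \qed

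\begin{thebibliography}{99}

\bibitem{ambu} J.~C. Amazigo and B.~Budiansky. Asymptotic formulas for the buckling stresses of axially compressed cylinders with localized or random axisymmetric imperfections. \emph{J. Appl. Mech.} 39 (1972), 179--184.

\bibitem{blp} A.~Bensoussan, J.-L. Lions and G.~Papanicolaou. \emph{Asymptotic Analysis for Periodic Structures}. North-Holland, 1978.

\bibitem{buhu} B.~Budiansky and J.~W. Hutchinson. Buckling of circular cylindrical shells under axial compression. In \emph{Contributions to the Theory of Aircraft Structures}, 1972.

\bibitem{call} C.~R. Calladine. A shell-buckling paradox resolved. In \emph{Advances in the Mechanics of Plates and Shells}. Kluwer, 2000.

\bibitem{leeuw} K.~de Leeuw. On $L_p$ multipliers. \emph{Ann. of Math.} 81 (1965), 364--379.

\bibitem{fari} E.~B. Fabes and N.~M. Rivi\`ere. Singular integrals with mixed homogeneity. \emph{Studia Math.} 27 (1966), 19--38.

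\bibitem{grha13} Y.~Grabovsky and D.~Harutyunyan. Rigorous asymptotic analysis of buckling of thin-walled cylinders under axial compression. arXiv:1301.6079.

\bibitem{grha16} Y.~Grabovsky and D.~Harutyunyan. Scaling instability in buckling of axially compressed cylindrical shells. \emph{J. Nonlinear Sci.} 26 (2016), 83--119. arXiv:1403.0287.

\bibitem{haro} D.~Harutyunyan and A.~M. Rodrigues. The buckling load of cylindrical shells under axial compression depends on the cross-section curvature. arXiv:2202.13299.

\bibitem{hlp} J.~Hor\'ak, G.~J. Lord and M.~A. Peletier. Cylinder buckling: the mountain pass as an organizing center. \emph{SIAM J. Appl. Math.} 66 (2006), 1793--1824.

\bibitem{koit45} W.~T. Koiter. \emph{On the Stability of Elastic Equilibrium}. Thesis, Delft, 1945.

\bibitem{koit63} W.~T. Koiter. The effect of axisymmetric imperfections on the buckling of cylindrical shells under axial compression. \emph{Proc. Kon. Ned. Akad. Wet. B} 66 (1963), 265--279.

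\bibitem{meyers} N.~G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{nasa} NASA. \emph{Buckling of Thin-Walled Circular Cylinders}. SP-8007, 1968.

\bibitem{nash} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{novo} V.~V. Novozhilov. \emph{Thin Shell Theory}. Noordhoff, 1964.

\bibitem{shield} R.~T. Shield. Inverse deformation results in finite elasticity. \emph{Z. Angew. Math. Phys.} 18 (1967), 490--500.

\bibitem{stein} E.~M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{velc} I.~Vel\v ci\'c. Periodically wrinkled plate of the F\"oppl--von K\'arm\'an type. arXiv:1104.0661.

\bibitem{yasc} T.~Yang and T.~M. Schneider. The origin of imperfection sensitivity in the buckling of cylindrical shells. arXiv:2609.19436.

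\end{thebibliography}
\end{document}
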